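\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{indentfirst}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}

\newcommand{\op}{\operatorname}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\ce}[2]{\op{C}_{#1}(#2)}
\newcommand{\no}[2]{\op{N}_{#1}(#2)}
\newcommand{\ze}[1]{\op{Z}(#1)}
\newcommand{\rad}[2]{\op{O}_{#1}(#2)}
\newcommand{\rup}[2]{\op{O}^{#1}(#2)}
\newcommand{\irr}{\op{Irr}}
\newcommand{\gal}{\op{Gal}}
\newcommand{\Aut}{\op{Aut}}
\newcommand{\Alt}{\op{Alt}}
\newcommand{\GL}{\op{GL}}
\newcommand{\SL}{\op{SL}}
\newcommand{\PGL}{\op{PGL}}
\newcommand{\PSL}{\op{PSL}}
\newcommand{\PSU}{\op{PSU}}
\newcommand{\Q}{\mathbb{Q}}
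\newcommand{\F}{\mathbb{F}}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of Grittini's theorem on the degrees of irreducible characters fixed by a field automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Grittini's variant of the It\^o--Michler theorem, which describes the finite groups whose irreducible characters fixed by a Galois automorphism of prime order $p$ all have degree prime to $p$. The proof needs neither block theory nor a list of the simple groups with this property.
\end{abstract}

\section{Introduction}

Dolfi, Navarro and Tiep \cite{DNT} proved that a finite group has a normal Sylow $2$-subgroup if all its real irreducible characters have odd degree. Grittini replaced complex conjugation by any Galois automorphism of prime order $p$, first for $p$-solvable groups in \cite{Gr1} and then for all finite groups in \cite{Gr2}. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Gr2}.

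\begin{result}
\label{result:main}
Let $G$ be a finite group and let $\sigma \in \gal(\Q_{\abs{G}}/\Q)$ have prime order $p$. Assume that every $\sigma$-invariant irreducible character of $G$ has degree prime to $p$. Then
$$\rup{p'}{G} = \rad{p}{G} \times K,$$
where $K \lhd G$, the group $\rad{p'}{K}$ is solvable, and $K/\rad{p'}{K}$ is a (possibly empty) direct product of non-abelian simple groups of Lie type, none of which has a $\sigma$-invariant irreducible character of degree divisible by $p$. If $p=2$, then a Sylow $2$-subgroup of $G$ is normal.
\end{result}

The argument in \cite{Gr2} builds on the $p$-solvable case and on a theorem of Malle, which lists the simple groups of Lie type that may lack a rational character of degree divisible by $p$. It also uses semisimple characters, the Schur multipliers of the simple groups, the work of Tiep and Tong-Viet \cite{TTV} on rational characters of odd degree, and the classification of the $p$-exceptional linear groups \cite{GLPST}. Moret\'o, Rizo and Souza \cite[Section~4]{MRS} pointed out a gap in that argument, at a step where a normal $p$-subgroup is taken to be complemented. They obtained the same direct decomposition from a hypothesis on the characters fixed by \emph{all} the Galois automorphisms of order $p$ which are trivial on the $p$-power roots of unity. Their proof also relies on \cite{GLPST}, and it goes through a Galois version of Brauer's height zero conjecture for principal blocks.

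We prove Theorem~\ref{result:main} by a direct induction on a minimal normal subgroup. Four observations keep the proof short.

First, if $p$ is odd, then $\sigma$ fixes every character of every $p$-subgroup of $G$, except possibly for a cyclic Sylow subgroup. Together with a counting argument, this makes complements and Schur multipliers unnecessary. Second, a field automorphism of odd prime order is detected by a single induced linear character of a parabolic subgroup. This needs only Mackey's formula, and the other outer automorphisms of odd order occur in so few families that Malle's theorem can be avoided. Third, for $p=2$ it is almost always enough to compare the parity of the degree of a rational character with the parity of its norm, and this replaces \cite{TTV}. Finally, the permutation action on the factors of a non-abelian minimal normal subgroup is handled by an elementary argument with three colours.

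Some ideas are not new. The overall shape of the induction, the treatment of abelian normal $p'$-subgroups, and the use of a character of a torus on which $\sigma$ acts like a field automorphism are due to Grittini \cite{Gr1,Gr2}. Our counting argument, Lemma~\ref{lemma:counting}, is a variant of \cite[Proposition~2.3]{Gr1}. For normal $p$-subgroups it appears in Step~5 of the proof of \cite[Theorem~A]{MRS}.

Like the earlier proofs, ours depends on the classification of the finite simple groups, and it quotes \cite{GLPST} together with Hering's theorem. These last two results are used once, in the form of Theorem~\ref{theorem:orbits}. The other facts that we quote on simple groups are standard, and they are stated where they are needed.

\medskip

Throughout the paper we fix a prime $p$, a positive integer $n$ and an automorphism $\sigma \in \gal(\Q_n/\Q)$ with $\sigma^p=1$. For Theorem~\ref{result:main} we take $n=\abs{G}$. The groups called $G$, $A$ and $S$ below have order dividing $n$. We say that a group of order dividing $n$ \emph{has property $(*)$} if all its $\sigma$-invariant irreducible characters have degree prime to $p$. This property passes to quotients. Our notation for characters is that of \cite{Isaacs}, and the Tits group is counted as sporadic.

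\section{Simple groups and invariant characters}

We need to know that property $(*)$ fails in a few easy cases.

\begin{lemma}
\label{lemma:simple}
Let $p$ be odd and let $S$ be a non-abelian simple group of order divisible by $p$. If $S$ is alternating, sporadic, or of Lie type in characteristic $p$, then $S$ does not have property $(*)$. If $p=3$, then neither do $\PSL_3(2)$, $\PSL_2(11)$ and $\SL_2(13)$.
\end{lemma}

\begin{proof}
A character is $\sigma$-invariant if its field of values has degree prime to $p$. The irreducible characters of an alternating group have fields of degree at most $2$, and one of them has degree divisible by $p$ by the It\^o--Michler theorem. In characteristic $p$ we use the Steinberg character, which is rational. The last three groups have, respectively, exactly one irreducible character of degree $6$, exactly two of degree $12$ and exactly two of degree $6$, and an automorphism of order $3$ must fix these.

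If $S$ is sporadic, the tables in \cite{Atlas} show that some irreducible character of degree divisible by $p$ has a field of values of degree prime to $p$, unless $S=J_1$ and $p=3$. The characters of degree $120$ of $J_1$ have values in the cubic subfield of $\Q_{19}$. As $\gal(\Q_{19}/\Q)$ is cyclic of order $18$, its elements of order $3$ fix this subfield.
\end{proof}

The same groups appear in the classification of Giudici, Liebeck, Praeger, Saxl and Tiep.

\begin{theorem}[\cite{GLPST}]
\label{theorem:orbits}
Let $p$ be odd and let $1 \neq X \leq \GL_d(p)$ be irreducible and perfect, with $X=\rup{p'}{X}$. Suppose that all the orbits of $X$ on vectors have length prime to $p$. Then one of the following holds:
\begin{enumerate}[\rm(a)]
\item some non-abelian composition factor of $X$ is alternating, or is of Lie type in characteristic $p$;
\item $p=3$, and $\PSL_3(2)$, $\PSL_2(11)$ or $M_{11}$ is a composition factor of $X$;
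\item $p=3$ and $X \cong \SL_2(13)$.
\end{enumerate}
\end{theorem}

This statement is read off from \cite{GLPST} as follows. If $X$ is imprimitive, then by Theorems~2 and~3 there, since $X$ is perfect, it permutes the summands as an alternating group, or as $\op{AGL}_3(2)$ with $p=3$. If $X$ is primitive, then by Theorem~1 there, since $X$ is non-solvable and $p$ is odd, either $X$ is transitive on the non-zero vectors, or $p=3$ and $X$ has a normal subgroup $\SL_2(5)$, $\PSL_2(11)$ or $M_{11}$. In the transitive case, Hering's theorem \cite[Appendix~1]{Liebeck} shows that (c) holds, or that $X$ has a non-abelian composition factor $\Alt_5$, $\PSL_a(q)$ or $\op{PSp}_{2a}(q)$, with $q$ a power of $p$.

\section{Almost-simple groups}

In this section $S$ is a non-abelian simple group and $S \leq A \leq \Aut(S)$. When $S$ is of Lie type in characteristic $\ell$, we write $S=\mathbf{G}^F/\ze{\mathbf{G}^F}$ with $\mathbf{G}$ simple and simply connected. The integer $q$ is the one in the names $\PSL_m(q)$, $\PSU_m(q)$, ${}^3D_4(q)$, ${}^2B_2(q)$, and so on. We let $B=UT$ be a Borel subgroup of $S$ and $W$ the Weyl group of its $BN$-pair. For a parabolic subgroup $H \geq B$, we write $W_H$ for the corresponding subgroup of $W$. We use the description of $\Aut(S)$ in \cite[Section~2.5]{GLS}.

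We also use Zsigmondy's theorem: if $a \geq 2$, $e \geq 3$ and $(a,e) \neq (2,6)$, then $a$ has multiplicative order $e$ modulo some prime.

We begin with the odd primes.

\begin{proposition}
\label{proposition:odd}
Suppose that $p$ is odd and divides $\abs{A:S}$. Then there is a $p$-rational $\theta \in \irr(S)$ such that $\theta^\sigma$ is $A$-conjugate to $\theta$ and $p$ divides $\theta(1)\abs{A:I_A(\theta)}$.
\end{proposition}

\begin{proof}
The outer automorphism group of an alternating or sporadic group is a $2$-group, so $S$ is of Lie type. Let $x \in A$ have order $p$ modulo $S$. After multiplying $x$ by an element of $S$, we can write it as the product of a diagonal, a field and a graph automorphism, the last being trivial or a triality. The field automorphism acts on $\F_q$ with order $1$ or $p$.

Suppose first that it acts trivially. Then $x$ is diagonal, or else $p=3$ and $S$ is $D_4(q)$ or ${}^3D_4(q)$. So $S$ is one of the groups in the following table, where $\epsilon=-1$ denotes the twisted form and $\epsilon=1$ the untwisted one.
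$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l}
S & \text{condition} & \theta(1) \\ \hline
\PSL_m^\epsilon(q),\ m \geq 5 & p \mid (m,q-\epsilon) & q^2\,\frac{(q^m-\epsilon^m)(q^{m-3}-\epsilon^{m-3})}{(q-\epsilon)(q^2-1)} \\
E_6^\epsilon(q) & p=3 \mid q-\epsilon & q(q^4+1)(q^6+\epsilon q^3+1) \\
D_4(q) & p=3 & q^2(q^4+q^2+1) \\
{}^3D_4(q) & p=3 & \text{one of } \frac12 q^3(q^3 \pm 1)^2 \\
\PSL_3^\epsilon(q) & p=3 \mid q-\epsilon & \frac13(q+\epsilon)(q^2+\epsilon q+1)
\end{array}
$$
In the first four rows, the last column gives a multiple of $p$ which is the degree of a unipotent character $\theta$ \cite[Sections~13.8 and~13.9]{Carter}. This character is rational: for classical groups see \cite[Corollary~4.5.6]{GM}, and in the other cases it is the only unipotent character of its degree. In the last row, $S$ has exactly three irreducible characters of the given degree. They are rational, and the diagonal automorphism $x$ permutes them transitively (see \cite{SF}). Any of them can be taken as $\theta$, since $\abs{A:I_A(\theta)}=3$.

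Suppose now that the field automorphism acts on $\F_q$ with order $p$, and write $q=q_0^p$. Let $r$ be a prime modulo which $q_0$ has order $p$. Then $r \mid q-1$ and $r \equiv 1 \pmod{p}$, so $r \geq 7$. We shall find a parabolic subgroup $H \geq B$ normalized by $x$, and a linear character $\lambda$ of $H$ of order $r$, with the following properties.
\begin{enumerate}[\rm(i)]
\item $\lambda^x=\lambda^j$ for an integer $j$ of order $p$ modulo $r$.
\item If $w \in W$ conjugates $\lambda_T$ to its $k$-th power, where $k^p \equiv 1 \pmod r$, then $k \equiv 1 \pmod r$ and $w \in W_H$.
\end{enumerate}

Assume that $S$ is not a Suzuki or Ree group, and let $\alpha$ be the highest root of $\mathbf{G}$. It extends to a character of the standard parabolic subgroup $\mathbf{H}$ whose simple roots are those orthogonal to $\alpha$. This gives a homomorphism $\alpha \colon H \to \F_q^\times$, where $H=\mathbf{H}^F/\ze{\mathbf{G}^F}$. Its image contains the squares, since $\alpha(\alpha^\vee(a))=a^2$. Choose $\mu \in \irr(\F_q^\times)$ of order $r$ and put $\lambda=\mu \circ \alpha$. Diagonal and triality automorphisms fix $\lambda$, while field automorphisms act on the values of $\alpha$, so (i) holds.

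In the situation of (ii) we have $\mu \circ \beta=\mu^k \circ \alpha$ on $T$, where $\beta$ is the conjugate of $\alpha$ by $w$. Both roots are long and $F$-stable. Let $c=\langle \beta,\alpha^\vee \rangle=\langle \alpha,\beta^\vee \rangle$, so that $\abs{c} \leq 2$. Evaluating at $\alpha^\vee(a)$ and at $\beta^\vee(a)$, for $a \in \F_q^\times$, we get
$$c \equiv 2k \quad \text{and} \quad 2 \equiv kc \pmod r.$$
Thus $k^2 \equiv 1$, and so $k \equiv 1$ because $p$ is odd. As $r \geq 7$, it follows that $c=2$. Hence $\beta=\alpha$ and $w \in W_H$.

If $S$ is a Suzuki or Ree group, then $W$ has order $2$ or is dihedral of order $16$, and its central involution $w_0$ inverts $T$. Let $H$ be a maximal parabolic subgroup containing $B$. Then $H/\rup{\ell'}{H}$ is a quotient of $T$ of order $q-1$, and we take for $\lambda$ a character of this quotient of order $r$. Field automorphisms act on $T$ by power maps, so (i) holds. In (ii), we have $k \equiv 1$ because $W$ is a $2$-group. The stabilizer of $\lambda_T$ in $W$ contains $W_H$ but not $w_0$. Since $W_H$ is maximal among the subgroups of $W$ not containing $w_0$, we get $w \in W_H$.

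In both cases, put $\theta=\op{Ind}_H^S(\lambda)$. By the Bruhat decomposition, every double coset of $H$ is represented by some $w \in W$, and $T \leq H \cap H^w$. Hence Mackey's formula and (ii) give $[\theta,\theta]=1$ and $[\theta,\op{Ind}_H^S(\lambda^j)]=0$. Thus $\theta$ is irreducible and $\theta^x \neq \theta$. As $\theta^x$ is a Galois conjugate of $\theta$, the element $x$ normalizes $I_A(\theta)$, and so $p$ divides $\abs{A:I_A(\theta)}$. The values of $\theta$ lie in $\Q_r$, so $\theta$ is $p$-rational. Finally, $j$ generates the only subgroup of order $p$ of $\F_r^\times$. Therefore $\lambda^\sigma=\lambda^{x^i}$ for some $i$, and $\theta^\sigma=\theta^{x^i}$.
\end{proof}

For $p=2$ we use a parity criterion. The last step of its proof is a familiar argument on constituents of odd multiplicity; compare \cite[Section~2]{DTZ}.

\begin{lemma}
\label{lemma:parity}
Suppose that $p=2$ and that $A/S$ is a $2$-group. If $A$ has a rational character $\Psi$ with $[\Psi_S,\Psi_S] \not\equiv \Psi(1) \pmod 2$, then $A$ has a $\sigma$-invariant irreducible character of even degree whose kernel does not contain $S$.
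\end{lemma}

\begin{proof}
Write $\Psi_S=\sum a_\theta \theta$, with $\theta \in \irr(S)$. By hypothesis $\sum a_\theta(a_\theta-\theta(1))$ is odd. So there is an odd number of $\theta$ with $a_\theta$ odd and $\theta(1)$ even, and the $2$-group $A/S \times \langle \sigma \rangle$ fixes one of them, say $\theta$. The irreducible constituents of $\Psi$ lying over $\theta$ are permuted by $\sigma$. Their degrees are multiples of $\theta(1)$, and with multiplicities they add up to $a_\theta\theta(1)$. Since $a_\theta$ is odd, $\sigma$ fixes one of these constituents.
\end{proof}

\begin{proposition}
\label{proposition:even}
Suppose that $p=2$ and that $A/S$ is a $2$-group. Then $A$ has a $\sigma$-invariant irreducible character of even degree whose kernel does not contain $S$.
\end{proposition}

\begin{proof}
If $S$ is sporadic, then $\abs{A:S} \leq 2$ and $A$ has a rational irreducible character of even degree \cite{Atlas}. If $S=\Alt_m$ with $m \geq 7$, then the action on ordered pairs of distinct points has even degree and rank $7$, so Lemma~\ref{lemma:parity} applies to its permutation character. As $\Alt_5 \cong \PSL_2(5)$ and $\Alt_6 \cong \PSL_2(9)$, we may assume that $S$ is of Lie type. If $\ell=2$, then $S$ acts on the conjugates of $B$ with odd degree and even rank $\abs{W}$, and the lemma applies again. So let $\ell$ be odd, and let $\tilde{S}$ be the group of inner-diagonal automorphisms of $S$.

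Suppose that $\abs{\tilde{S}:S}$ is odd. We use the following facts \cite[Sections~8.1 and~8.3]{Carter}: the group $\no{\tilde{S}}{U}/U$ permutes regularly the non-degenerate linear characters $\psi$ of $U$, and the norm of the Gelfand--Graev character $\Gamma=\psi^{\tilde{S}}$ is a power of $\ell$. Let $E$ be the stabilizer of the pair $(U,\psi)$ in $\tilde{A}=\tilde{S}A$. Then $\tilde{A}=\tilde{S}E$ and $E \cap \tilde{S}=U$, so $E/U$ is a $2$-group. Hence $\psi$ has a unique extension $\hat\psi$ to $E$ of odd order, and $\hat\psi^{\tilde{A}}$ extends $\Gamma$. This extension is rational, because the Galois conjugates of $\psi$ are $\no{\tilde{S}}{U}$-conjugate to $\psi$ and $\hat\psi$ is unique. Let $\Psi$ be its restriction to $A$. Then $\Psi(1)=\abs{\tilde{S}:U}$ is even. Since $\Gamma$ vanishes outside $S$, the norm $[\Psi_S,\Psi_S]=\abs{\tilde{S}:S}[\Gamma,\Gamma]$ is odd, and Lemma~\ref{lemma:parity} applies.

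Suppose that $\abs{\tilde{S}:S}$ is even and that $S$ is not $\PSL_2(q)$. Then $W$ is of type $A_m$ with $m \geq 3$, $B_m$ with $m \geq 2$, $D_m$ with $m \geq 4$, or $E_7$. Choose $H$ so that $W_H$ is the stabilizer of a root in types $A_m$ and $E_7$, and the stabilizer of the vector $e_1$ in the usual model of types $B_m$ and $D_m$. The $S$-class of $H$ is $A$-stable. (In type $D_4$, the $2$-group $A/S$ fixes an end node of the diagram, and we label the diagram accordingly.) The action of $W$ on the cosets of $W_H$ has even degree, and its rank is $7$, $3$, $3$ and $5$ in the four types, respectively. By the Bruhat decomposition, $S$ acts on the conjugates of $H$ with the same rank. Also $\abs{S:H}$ is a sum of $\abs{W:W_H}$ powers of $\ell$, so it is even. Lemma~\ref{lemma:parity} applies to the permutation character of $A$ on these conjugates.

Finally, let $S=\PSL_2(q)$ with $q=\ell^f \geq 5$. If $f>1$, let $r$ be a prime modulo which $\ell$ has order $2f$. If $f=1$, let $r$ be any odd prime divisor of $q^2-1$. Then $r \mid q-\epsilon$ for some sign $\epsilon$. Let $\mu$ be a character of order $r$ of a cyclic torus of order $q-\epsilon$ in $\tilde{S}=\PGL_2(q)$. By the character table of $\PGL_2(q)$, it corresponds to an irreducible character $\chi$ of degree $q+\epsilon$ with values in $\Q_r \cap \mathbb{R}$, and the restriction $\theta=\chi_S$ is irreducible and determines $\{\mu,\mu^{-1}\}$. A non-trivial field automorphism replaces $\mu$ by its $\ell^i$-th power, with $0<i<f$, and $\ell^i \not\equiv \pm 1 \pmod r$. So $I_A(\theta)=A \cap \tilde{S}$, and the restriction of $\chi$ to this subgroup induces an irreducible character of $A$ of even degree. This character is $\sigma$-invariant, because $\sigma$ acts on $\Q_r$ as the identity or as complex conjugation.
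\end{proof}

\section{Proof of Theorem~\ref{result:main}}

The following lemma provides invariant characters above a given character of a normal subgroup.

\begin{lemma}
\label{lemma:counting}
Let $N \lhd G$ and $\theta \in \irr(N)$. Let $I=I_G(\theta)$, let $Q/N$ be a Sylow $p$-subgroup of $I/N$, and let $\eta \in \irr(Q \mid \theta)$ have the least possible degree. If $\eta^G$ is $\sigma$-invariant, then $\irr(G \mid \theta)$ contains a $\sigma$-invariant character of degree divisible by $\abs{G:I}\eta(1)$.
\end{lemma}

\begin{proof}
Every degree in $\irr(Q \mid \theta)$ is $\theta(1)$ times a power of $p$. So $\eta(1)$ divides all of these degrees, and hence all the degrees in $\irr(I \mid \theta)$. By the Clifford correspondence, $d=\abs{G:I}\eta(1)$ divides all the degrees in $\irr(G \mid \theta)$. If $\sigma$ fixed no irreducible constituent of $\eta^G$, then $pd$ would divide $\eta^G(1)=d\abs{I:Q}$, which is false.
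\end{proof}

\begin{corollary}
\label{corollary:lifting}
Let $N \lhd G$, and let $\theta \in \irr(N)$ be $G$-conjugate to $\theta^\sigma$. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $p \nmid \abs{G:N}$;
\item $p \nmid \theta(1)o(\theta)$;
\item $p$ is odd and $\theta$ is $p$-rational.
\end{enumerate}
Then $\irr(G \mid \theta)$ contains a $\sigma$-invariant character of degree divisible by $\theta(1)\abs{G:I_G(\theta)}$.
\end{corollary}

\begin{proof}
With $I$ and $Q$ as above, $\theta$ has a canonical extension $\eta$ to $Q$. This is $\theta$ itself in case (a), the unique extension with $p \nmid o(\eta)$ in case (b) \cite[Corollary~6.28]{Isaacs}, and the unique $p$-rational extension in case (c) \cite[Theorem~6.30]{Isaacs}. Write $\theta^\sigma=\theta^g$. Then $g$ normalizes $I$, and by Sylow's theorem we may choose $g$ to normalize $Q$. By uniqueness $\eta^\sigma=\eta^g$, so $\eta^G$ is $\sigma$-invariant and Lemma~\ref{lemma:counting} applies.
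\end{proof}

The next lemma replaces the use in \cite{Gr2} and \cite{MRS} of the classification of primitive groups by their orbits on subsets. Pairs of subsets are used in a similar way, case by case, in \cite[Section~3]{GLPST}.

\begin{lemma}
\label{lemma:colours}
Let $G$ act on a finite set $\Omega$, and suppose that a Sylow $p$-subgroup $P$ of $G$ acts non-trivially. Then there are $\Delta \subset \Omega$ and $\omega \in \Omega \smallsetminus \Delta$ such that the subgroup stabilizing both $\Delta$ and $\omega$ has index divisible by $p$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of fixed points of $P$, and take any $\omega \notin \Delta$. Suppose that a Sylow $p$-subgroup $P_1$ of $G$ stabilizes $\Delta$ and $\omega$. The pointwise stabilizer of $\Delta$ is normal in the setwise stabilizer and contains $P$, so it also contains $P_1$. Then $P_1$ has more fixed points than its conjugate $P$, a contradiction.
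\end{proof}

\begin{proof}[Proof of Theorem~\ref{result:main}]
We prove the following statement by induction on $\abs{G}$.

\begin{quote}
\emph{If $G=\rup{p'}{G}$ has property $(*)$, then $G=\rad{p}{G} \times K$, where $\rad{p'}{K}$ is solvable and $K/\rad{p'}{K}$ is a direct product of non-abelian simple groups.}
\end{quote}

Let us first see what this says about such a group $G$. As $K$ is a quotient of $G$, we have $K=\rup{p'}{K}$, and it follows that $K$ is perfect and $K=\rup{p}{G}$. Every non-abelian composition factor of $G$ is a quotient of $G$, so it has order divisible by $p$ and has property $(*)$. If $p$ is odd, such a factor is of Lie type by Lemma~\ref{lemma:simple}. If $p=2$, there is no such factor by Proposition~\ref{proposition:even}, so $K$ is solvable and hence trivial. For an arbitrary group $G$ with property $(*)$, Corollary~\ref{corollary:lifting}(a) shows that $\rup{p'}{G}$ also has property $(*)$. Thus the statement implies the theorem.

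Now let $G=\rup{p'}{G} \neq 1$ have property $(*)$, and let $M$ be a minimal normal subgroup of $G$. By induction
$$G/M=O/M \times L/M,$$
where $O/M=\rad{p}{G/M}$ and $L/M$ is as $K$ above. In particular $L/M$ is perfect, and it is trivial if $p=2$.

\medskip

\emph{Case 1: $M$ is an abelian $r$-group, for a prime $r \neq p$.} Let $P$ be a Sylow $p$-subgroup of $O$. The subgroup $\ce{M}{P}=\ce{M}{O}$ is normal in $G$. Suppose that it is trivial. Then $P$ fixes no non-principal character of $M$, and as $O \lhd G$, all the $G$-orbits of such characters have length divisible by $p$.

Now $\sigma$ acts on the $\F_r$-space $\irr(M)$ as a scalar $s$ with $s^p=1$. If $s \neq 1$, then an element of $P$ acting with order $p$ on this space is diagonalizable, and one of its powers has eigenvalue $s$. So, whether or not $s=1$, some non-principal $\lambda \in \irr(M)$ is $G$-conjugate to $\lambda^\sigma$. Then Corollary~\ref{corollary:lifting}(b) contradicts $(*)$.

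Hence $O=P \times M$ and $G=P \times L$. Since $\rad{p'}{L}/M=\rad{p'}{L/M}$, we can take $K=L$.

\medskip

\emph{Case 2: $M$ is a $p$-group.} If $p=2$, then $G$ is a $2$-group and we are done. So let $p$ be odd. We claim that every $\lambda \in \irr(M)$ extends to some Sylow $p$-subgroup of $G$.

Let $Q$ be a Sylow $p$-subgroup of $I_G(\lambda)$, and let $\eta \in \irr(Q \mid \lambda)$ have the least possible degree. If $Q$ is a cyclic Sylow $p$-subgroup of $G$, the claim is clear. Otherwise the exponent of $Q$ divides $p^{a-1}$, where $p^a$ is the $p$-part of $n$. As $\gal(\Q_{p^a}/\Q)$ is cyclic and $\sigma^p=1$, the automorphism $\sigma$ is trivial on $\Q_{p^{a-1}}$, so it fixes $\eta$. By Lemma~\ref{lemma:counting} and $(*)$, the number $\abs{G:I_G(\lambda)}\eta(1)$ is prime to $p$. So $Q$ is a Sylow $p$-subgroup of $G$ and $\eta$ is linear, as claimed.

The group $X=G/\ce{G}{M}$ acts faithfully and irreducibly on $\irr(M)$, and by the claim all its orbits have length prime to $p$. Since $\rad{p}{X}=1$, it is a quotient of $G/O \cong L/M$. So $X$ is perfect, $X=\rup{p'}{X}$, and $X$ has property $(*)$. Moreover, its non-abelian composition factors have order divisible by $p$ and have property $(*)$. Theorem~\ref{theorem:orbits} and Lemma~\ref{lemma:simple} now force $X=1$, that is, $M \leq \ze{G}$.

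If $\eta$ is an extension of $\lambda \in \irr(M)$ to a Sylow $p$-subgroup $Q$, then the linear character $\det(\eta^G)$ restricts to $\lambda^{\abs{G:Q}}$ on $M$. Hence $M \cap G' \leq \ker(\lambda)$ for all $\lambda$, and $M \cap G'=1$. Since $L/M$ is perfect, we get $L=M \times L'$ and $G=O \times L'$. We can take $K=L' \cong L/M$.

\medskip

\emph{Case 3: $M=S_1 \times \dots \times S_t$, with each $S_i$ non-abelian simple.} Let $S=S_1$ and $A=\no{G}{S}/\ce{G}{S}$. Suppose that $\chi \in \irr(A)$ does not contain $S$ in its kernel. As a character of $\no{G}{S}$, it lies over a non-principal character $\theta \times 1 \times \dots \times 1$ of $M$, whose inertia subgroup is contained in $\no{G}{S}$. So $\chi^G$ is irreducible. By $(*)$ we conclude that
\begin{equation}
\label{equation:A}
p \nmid \chi(1) \quad \text{for all $\sigma$-invariant $\chi \in \irr(A)$ with $S \nleq \ker(\chi)$.}
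\end{equation}
If $p=2$, then $A/S$ is a section of the $2$-group $G/M$, and \eqref{equation:A} contradicts Proposition~\ref{proposition:even}. So $p$ is odd. By Proposition~\ref{proposition:odd}, Corollary~\ref{corollary:lifting}(c) and \eqref{equation:A}, we have $p \nmid \abs{A:S}$.

The group $S$ contains an involution and, by the classification, an element of order $3$ or $5$. Having odd order, $\sigma$ acts trivially on the roots of unity of these orders. So the power map associated with $\sigma$ stabilizes at least three $A$-classes of elements of $S$, counting the identity. By Brauer's permutation lemma, applied to the $A$-invariant class functions of $S$, it follows that $\sigma$ stabilizes at least three $A$-orbits on $\irr(S)$. These orbits have length prime to $p$, so each contains a $\sigma$-invariant character. Thus there are non-principal $\sigma$-invariant characters $\alpha,\beta \in \irr(S)$ which are not $A$-conjugate. By Corollary~\ref{corollary:lifting}(a) and \eqref{equation:A}, their degrees are prime to $p$.

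Suppose that $t>1$. As $G=\rup{p'}{G}$, a Sylow $p$-subgroup of $G$ acts non-trivially on $\Omega=\{S_1,\dots,S_t\}$. Take $\Delta$ and $\omega$ as in Lemma~\ref{lemma:colours}, and write $S_i=S^{g_i}$. Let $\theta \in \irr(M)$ have component $\alpha^{g_i}$ if $S_i \in \Delta$, component $\beta^{g_i}$ if $S_i=\omega$, and trivial component otherwise. Since $1_S$, $\alpha$ and $\beta$ lie in different $A$-orbits, $I_G(\theta)$ stabilizes $\Delta$ and $\omega$, so its index is divisible by $p$. But $\theta$ is $\sigma$-invariant, $p \nmid \theta(1)$, and $o(\theta)=1$ because $M$ is perfect. Then Corollary~\ref{corollary:lifting}(b) contradicts $(*)$.

Hence $t=1$. Now $A/S$ is a quotient of $G$ of order prime to $p$, so $A=S$ and $G=M \times \ce{G}{M}$. In particular $p$ divides $\abs{M}$. The statement holds for $\ce{G}{M} \cong G/M$, and therefore it holds for $G$.
\end{proof}

\begin{thebibliography}{99}

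\bibitem{Carter}
R.~W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem{Atlas}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{DNT}
S.~Dolfi, G.~Navarro and P.~H. Tiep, Primes dividing the degrees of the real characters, \emph{Math. Z.} 259 (2008), 755--774.

\bibitem{DTZ}
S.~Dolfi, P.~H. Tiep and Y.~Zeng, Degrees of $p$-rational characters and normality of Sylow $p$-subgroups, arXiv:2607.01706.

\bibitem{GM}
M.~Geck and G.~Malle, \emph{The Character Theory of Finite Groups of Lie Type: A Guided Tour}, Cambridge University Press, 2020.

\bibitem{GLPST}
M.~Giudici, M.~W. Liebeck, C.~E. Praeger, J.~Saxl and P.~H. Tiep, Arithmetic results on orbits of linear groups, \emph{Trans. Amer. Math. Soc.} 368 (2016), 2415--2467.

\bibitem{GLS}
D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The Classification of the Finite Simple Groups, Number~3}, American Mathematical Society, 1998.

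\bibitem{Gr1}
N.~Grittini, On the degrees of irreducible characters fixed by some field automorphism, $p$-solvable groups, arXiv:2011.03804.

\bibitem{Gr2}
N.~Grittini, On the degrees of irreducible characters fixed by some field automorphism in finite groups, arXiv:2309.05796.

\bibitem{Isaacs}
I.~M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{Liebeck}
M.~W. Liebeck, The affine permutation groups of rank three, \emph{Proc. London Math. Soc.} (3) 54 (1987), 477--516.

\bibitem{MRS}
A.~Moret\'o, N.~Rizo and G.~A.~L. Souza, Height zero characters and Galois automorphisms, arXiv:2511.18535.

\bibitem{SF}
W.~A. Simpson and J.~S. Frame, The character tables for $\SL(3,q)$, $\op{SU}(3,q^2)$, $\PSL(3,q)$, $\PSU(3,q^2)$, \emph{Canad. J. Math.} 25 (1973), 486--494.

\bibitem{TTV}
P.~H. Tiep and H.~P. Tong-Viet, Odd-degree rational irreducible characters, \emph{Acta Math. Vietnam.} 47 (2022), 293--304.

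\end{thebibliography}

\end{document}
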